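\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}{Lemma}
\newtheorem{Fact}{Fact}
\newtheorem{Proposition}{Proposition}
\newtheorem{Corollary}{Corollary}
\theoremstyle{remark}
\newtheorem*{Remark}{Remark}

\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\Kb}{\overline{K}}
\newcommand{\mb}{\overline{m}}
\DeclareMathOperator{\rdet}{rdet}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}

\title[Quadratic and cubic Gaudin hamiltonians]{Limits of Gaudin
eigenvalues and simple spectrum of quadratic and cubic hamiltonians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For generic parameters, the Gaudin algebra of $gl_N$ is known to have
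simple spectrum on the singular vectors of a tensor product of
irreducible modules. Its generators have degrees up to $N$. We prove
that for a product of symmetric powers, or of exterior powers, the
quadratic and cubic hamiltonians already have simple spectrum, whatever
the rank and the number of factors. The bound three is sharp. For
$n\le N$ symmetric powers we determine exactly when the quadratic
hamiltonians alone suffice. We also give a degree bound for arbitrary
highest weights.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Gaudin model \cite{G} is a quantum spin chain attached to a reductive
Lie algebra, which for us is $gl_N$. Let $(\la)=(\la_1,\dots,\la_n)$ be
nonempty Young diagrams with at most $N$ rows, and let
$V_{(\la)}=V_{\la_1}\otimes\dots\otimes V_{\la_n}$ be the product of the
corresponding irreducible modules. Write $e_{ab}^{(i)}$ for a matrix unit
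acting in the $i$th factor. Distinct complex numbers $z_1,\dots,z_n$
determine the \emph{quadratic hamiltonians}
\begin{equation}\label{quadratic}
H_i=\sum_{j\ne i}\sum_{a,b=1}^N\frac{e_{ab}^{(i)}e_{ba}^{(j)}}{z_i-z_j}.
\end{equation}
They lie in the commutative \emph{Gaudin algebra} of \cite{FFR}, which is
generated by explicit hamiltonians of degrees $1,\dots,N$ \cite{T}. This
algebra commutes with the diagonal $gl_N$, so it acts on the space
$V_{(\la)}^{sing}$ of singular vectors.

Chervov, Falqui and Rybnikov \cite{CFR} computed limits of Gaudin
algebras under collisions of the points $z_i$. They deduced that, when
all the factors are symmetric powers $S^{m_i}\cc^N$, the Gaudin algebra
has simple spectrum in $V_{(\la)}^{sing}$ for generic $z_i$. For $m_i=1$
they recovered the sharper result of \cite{MV} that the operators $H_i$
alone have simple spectrum. The first statement is now known for all
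highest weights and all real $z_i$. This is due to Mukhin, Tarasov and
Varchenko \cite{MTV2} for $gl_N$, and to Rybnikov \cite{R1,R2} for all
semisimple Lie algebras and for the limit algebras. These theorems use
the hamiltonians of all degrees. Results of the second kind are much more
special. They cover $sl_2$ \cite{SV}, powers of the vector representation
with arbitrary real $z_i$ \cite{MTV3}, and analogous products in types
$B$ and $C$ \cite{LMV}. Symmetric powers are treated in
\cite[\S3.4]{MTV1} for the model with a generic external field, by
sending the field to infinity. That argument does not apply to
\eqref{quadratic}.

Here we show that, in the setting of \cite{CFR}, most of the Gaudin
algebra is not needed to separate the eigenvectors. For generic $z_i$ we
prove the following.

\begin{enumerate}
\item For any product of symmetric powers, the quadratic and cubic
hamiltonians have simple spectrum in $V_{(\la)}^{sing}$. For $N\ge n$ this
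replaces $n(n-1)/2$ generators by $2n-3$. For arbitrary $(\la)$, the
hamiltonians of degree at most $\max(3,R+2)$ suffice, where $R$ is the
total number of rows of those $\la_i$ that have more than one row
(Theorem~\ref{th_low}).
\item For a product of symmetric powers with $N\ge n$, the quadratic
hamiltonians \emph{fail} to have simple spectrum if and only if some
integer $\mb\ge2$ occurs at least three times among the $m_i$, while
neither $\mb-1$ nor $\mb+1$ occurs (Theorem~\ref{th_quad}). In particular,
degree three cannot be lowered. For every $N$, the quadratic hamiltonians
have simple spectrum if the $m_i$ are not all equal and
$\sum m_i>N\max m_i$ (Corollary~\ref{cor_long}).
\end{enumerate}
Analogous statements hold for arbitrary products of fundamental
representations (Corollary~\ref{cor_ext}).

We take the theorem of \cite{MTV2} as an input. It identifies the
eigenvalues with differential operators having only polynomial solutions.
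Suppose two such operators agree in low degrees. A positivity argument
finds three points at whose collision the difference of the operators
becomes an explicit infinitesimal deformation. We show that this
deformation is obstructed, with the help of an irreducibility theorem of
Liu and Osserman \cite{LO}. Our examples of multiple spectrum come from
the Chevalley involution, an idea used by Millson and Toledano Laredo
\cite{MTL} to produce reducible Casimir connections.

Section~\ref{s_prelim} contains the known results that we use. Limits of
eigenvalues are set up in Section~\ref{s_limits}, and the obstruction for
three points is computed in Section~\ref{s_three}.
Theorem~\ref{th_low} is proved in Section~\ref{s_low}.
Sections~\ref{s_twins} and~\ref{s_quad} deal with the quadratic
hamiltonians.

\section{Preliminaries}\label{s_prelim}

\subsection{Talalaev's operator and the Capelli identity.}
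Let $\ell_i$ be the number of rows of $\la_i$. Put $\partial=d/dx$,
$u_i=(x-z_i)^{-1}$ and $u^I=\prod_{i\in I}u_i$. Define $B_k$ by the row
determinant
$$
\rdet\Big(\delta_{ab}\partial-\sum_i e_{ba}^{(i)}u_i\Big)
=\sum_{k=0}^N(-1)^kB_k\,\partial^{N-k},
$$
and set
$$
\D=\prod_i(x-z_i)^{\ell_i}\sum_{k=0}^N(-1)^kB_k\,\partial^{N-k}.
$$
The \emph{hamiltonians of degree $k$} are the coefficients of the partial
fraction expansion of $B_k$ in $x$. On $V_{(\la)}$ the operator $B_1$ is
scalar, and the hamiltonians of degree $2$ generate the same algebra as
the $H_i$. Let $V_\nu^{sing}\subset V_{(\la)}^{sing}$ be the subspace of
weight $\nu$.

Realize $\bigotimes_i S^{m_i}\cc^N$ as the space of polynomials in the
entries of an $N\times n$ matrix $(x_{ai})$ that have degree $m_i$ in the
$i$th column.

\begin{Fact}\label{f_capelli}\cite[Theorem 2.1]{MTV1}
On this space, for any $z_i$, distinct or not,
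$$
B_k=\sum_{|I|=k}c_Iu^I,\qquad
c_I=\sum_{U\subset\{1,\dots,N\},\ |U|=k}
\det(x_{ai})_{a\in U,\,i\in I}\,
\det(\partial/\partial x_{ai})_{a\in U,\,i\in I}.
$$
\end{Fact}

\begin{Proposition}\label{p_degree}
For any $(\la)$, the operator $B_k$ is a homogeneous polynomial of degree
$k$ in $u_1,\dots,u_n$ with Hermitian coefficients, and its degree in
$u_i$ is at most $\ell_i$. Its action on $V_\nu^{sing}$ does not change
when $N$ is increased.
\end{Proposition}

\begin{proof}
Embed $V_{\la_i}$ in $(\cc^N)^{\otimes|\la_i|}$ and place all these
factors at the point $z_i$. On a product of vector representations, $c_I$
is the antisymmetrizer $\sum_{\pi\in S_I}\sgn(\pi)\pi$. It is Hermitian,
and it kills $V_{(\la)}$ if $I$ contains more than $\ell_i$ factors from
the $i$th group. The last assertion follows from Schur--Weyl duality.
\end{proof}

So we may and do assume $N>\sum\ell_i$ in the proofs, unless we say
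otherwise.

\subsection{Eigenvalues as differential operators.}
A joint eigenvalue of the coefficients of $\D$ is a scalar operator
$$
D=\prod_i(x-z_i)^{\ell_i}\sum_{k=0}^N(-1)^kb_k\,\partial^{N-k},
\qquad b_0=1.
$$

\begin{Fact}\label{f_mtv}\cite{MTV2}
Let the $z_i$ be distinct. The joint eigenvalues of $\D$ on
$V_\nu^{sing}$ are exactly the operators of this form that have no finite
singular points other than the $z_i$, have exponents $(\la_i)_a+N-a$ at
$z_i$, and have a basis of polynomial solutions of degrees $\nu_a+N-a$,
where $a=1,\dots,N$. For real $z_i$ the joint spectrum is simple.
\end{Fact}

Now treat the $z_i$ as variables. Let $K=\cc(z_1,\dots,z_n)$, with
algebraic closure $\Kb$. A \emph{branch} of weight $\nu$ is a joint
eigenvalue $D$ of $\D$ on $V_\nu^{sing}\otimes\Kb$. By Fact~\ref{f_mtv}
there are $\dim V_{(\la)}^{sing}$ distinct branches, and each has a basis
of solutions in $\Kb[x]$ of the degrees above. The hamiltonians of degree
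at most $k$ have simple spectrum for generic $z_i$ if and only if a
branch is determined by $b_2,\dots,b_k$. Kernels and images of
differential operators will always be taken in polynomials.

\subsection{$(gl_N,gl_n)$ duality.}
Let all the factors be symmetric powers, and put $m=(m_1,\dots,m_n)$. The
operators $E_{ij}=\sum_ax_{ai}\,\partial/\partial x_{aj}$ define an action
of $gl_n$, with $E_{ij}^*=E_{ji}$. The classical duality identifies
$V_\nu^{sing}$ with the weight space $L_\nu[m]$ of the irreducible
$gl_n$-module $L_\nu$. A subset $I$ of indices gives a subalgebra
$gl_I\subset gl_n$. On the $gl_I$-isotypic component of highest weight
$\mu$, the Capelli element $c_I$ acts by $\prod_a(\mu_a+|I|-a)$. In
particular $c_{\{1,\dots,n\}}$ is scalar on $L_\nu[m]$, and
\begin{equation}\label{cij}
c_{ij}=\gamma_{ij}-E_{ji}E_{ij},\qquad
\gamma_{ij}=\gamma_{ji}:=(m_i+1)m_j,\qquad\text{if }m_i\ge m_j .
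\end{equation}
Let $C_I(t)$ be the operator acting on the same isotypic component by
$$
C_\mu(t)=\prod_{a=1}^{|I|}(t-\mu_a+a-1).
$$
Thus $C_i(t)=t-m_i$ and $C_{ij}(t)=(t+1)(t-m_i-m_j)+c_{ij}$.

Put $y_t=x^{t+N-1}/(t+N-1)!$ for integers $t\ge1-N$, and $y_t=0$ for
$t<1-N$. Then
\begin{equation}\label{recurrence}
\D y_t=\sum_{I}\ \prod_{j\notin I}(-z_j)\ C_I(t)\,y_{t-N+|I|}.
\end{equation}
Indeed, $\D$ has degree at most one in each $z_j$. The coefficient of
$\prod_{j\notin I}(-z_j)$ is the operator $\D$ for the factors $i\in I$,
all placed at $0$. On the component of highest weight $\mu$, the usual
formula for the eigenvalue of the Capelli determinant gives
$x^{|I|-N}\prod_{a=1}^N(x\partial-\mu_a-N+a)$ for this operator. It sends
$y_t$ to $C_\mu(t)y_{t-N+|I|}$.

\section{Limits of eigenvalues}\label{s_limits}

\subsection{Restriction to a subset of the points.}
Let $I\subset\{1,\dots,n\}$. Substitute $z_j/\ep$ for $z_j$ for all
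$j\notin I$. Up to a dilation, $\ep\to0$ is the collision of the points
$z_i$, $i\in I$, considered in \cite[Theorem 1]{CFR}. Fix an extension
$\iota$ of this substitution to an embedding of $\Kb$ into the field of
Puiseux series in $\ep$ over $\Kb$. Let $\OO$ be the ring of series
without negative powers. For a branch $D$ put
$$
A_\ep=\prod_{j\notin I}(-\ep/z_j)^{\ell_j}\,\iota(D).
$$
By Proposition~\ref{p_degree}, the coefficients of $A_\ep$ are joint
eigenvalues of matrices that are polynomial in $\ep$. Hence they lie in
$\OO$. At $\ep=0$ these matrices become the coefficients of $\D$ for the
factors $i\in I$. So $A_0$ is a branch for these factors, and we denote
it by $D_I$. For symmetric powers, if $D$ has weight $\nu$, then the
weight of $D_I$ is the type of a $gl_I$-isotypic component meeting
$L_\nu[m]$.

\begin{Proposition}\label{p_deform}
Let $A_\ep,A'_\ep$ come from branches $D,D'$. Suppose that
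$A_\ep-A'_\ep=\ep^aF_\ep$, where $a>0$ and $F_\ep\in\OO[x][\partial]$. Then
$F_0(\ker A_0)\subset\im A_0$.
\end{Proposition}

\begin{proof}
Restrict $A_\ep$ to polynomials of bounded, sufficiently large degree. We
get a matrix over the valuation ring $\OO$ with kernel of rank $N$. The
kernel of $A_0$ has dimension at most $N$, because $A_0$ has order $N$. So
the rank of the matrix does not drop at $\ep=0$. By the Smith normal
form, its image is a direct summand, and every element of $\ker A_0$ lifts
to $\ker A_\ep$. The same holds for $A'_\ep$.

Lift $\phi_0\in\ker A_0=\ker A'_0$ to $\phi\in\ker A'_\ep$. Then
$\ep^aF_\ep\phi=A_\ep\phi$. Since the image is a direct summand,
$F_\ep\phi\in A_\ep(\OO[x])$. Now set $\ep=0$.
\end{proof}

\subsection{Sums of squares.}
Let $K'/K$ be a finite Galois extension over which all the branches are
defined, and let $G$ be its Galois group. It permutes the branches of
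each weight. The \emph{$I$-limits} of a pair $(D,D')$ are the pairs
$((\sigma D)_I,(\sigma D')_I)$, $\sigma\in G$. We need a way to choose $I$
so that some $I$-limit retains a given property of the pair.

Let $v=(v_j)$ be either the family $(u_1,\dots,u_n)$, or the family
$v_j=(z_i-z_j)^{-1}$, $j\ne i$, for a fixed $i$. In both cases $\cc[v]$ is
integrally closed in $K(x)$. Consider matrices that are polynomials in $v$
with Hermitian coefficients, and let $g\in K'(x)$ be obtained from their
eigenvalues by taking sums, differences and products. Put
$$
\chi_g(Z)=\prod_{\sigma\in G}(Z-\sigma g),\qquad
T_g=\sum_{\sigma\in G}(\sigma g)^2 .
$$
Each $\sigma g$ is the same expression in eigenvalues of the same
matrices. Therefore $\chi_g\in\cc[v][Z]$, and all its roots are real for
real $v$. We say that $g$ is \emph{independent of $v_j$} if it is
algebraic over the field generated by the other $v_k$. Equivalently,
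$\chi_g$ does not involve $v_j$.

Write $|_I$ for the substitution $v_j=0$, $j\notin I$. For the second
family we assume $i\in I$. Applying $\iota$ and setting $\ep=0$, we see
that \emph{the roots of $\chi_g|_I$ are the limits of the elements
$\sigma g$}. The next lemma applies both to $\chi_g$ and to $\chi_g|_I$.
Its last part is a standard property of nonnegative polynomials,
cf.~\cite{Rez}.

\begin{Lemma}\label{l_squares}
Let $\chi\in\cc[v][Z]$ be monic, with only real roots for real $v$. Let
$T\in\cc[v]$ be the sum of the squares of its roots.
\begin{enumerate}
\item $T=0$ if and only if all the roots are zero.
\item $T$ involves $v_j$ if and only if $\chi$ does.
\item Every vertex of the Newton polytope of $T$ is the square of a
monomial.
\end{enumerate}
\end{Lemma}

\begin{proof}
Part (1) is clear. If $T$ does not involve $v_j$, the roots stay bounded
as $v_j$ runs over the real line and the other variables are real and
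fixed. So do the coefficients of $\chi$, which proves (2). Given a vertex,
choose integers $\omega_j$ such that it is the only leading term of $T$ at
$v_j=\pm\tau^{\omega_j}$, $\tau\to+\infty$. Since $T\ge0$ for all choices of
the signs, its exponents are even.
\end{proof}

For two branches and $w=b_k-b'_k$, the roots of $\chi_w$ at real $u$ are
bounded by $2\|B_k\|$. Hence $T_w$ is homogeneous of degree $2k$ and has
degree at most $2\ell_i$ in $u_i$.

\section{Three symmetric powers}\label{s_three}

In this section $n=3$ and the factors are symmetric powers. The
Gelfand--Tsetlin basis of $L_\mu[m]$ is indexed by the
$gl_{\{1,2\}}$-types $\kappa=(\kappa_1,\kappa_2)$ such that
\begin{equation}\label{patterns}
\mu_1\ge\kappa_1\ge\mu_2\ge\kappa_2\ge\mu_3,\quad
\kappa_1+\kappa_2=m_1+m_2,\quad \kappa_1\ge\max(m_1,m_2).
\end{equation}
By \eqref{recurrence}, the operator $\D$ on $L_\mu[m]$ is the sum of a
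scalar operator and $-X(z)\partial^{N-2}$, where
$$
X(z)=z_1c_{23}+z_2c_{13}+z_3c_{12}.
$$
Note that $c_{12}+c_{13}+c_{23}$ is scalar. Up to a constant depending
only on $m$, it equals $-\frac12\sum_a(\mu_a+2-a)^2$.

\begin{Fact}\label{f_lo}\cite[Proposition 1.1, Theorem 1.2]{LO}
Let $2\le e_1,\dots,e_4\le d$ and $\sum(e_i-1)=2d-2$. Consider four
distinct points of $\pp^1$ together with a rational function of degree $d$
having ramification indices $e_i$ at these points, taken up to
automorphisms of the target. The variety of such data is irreducible.
\end{Fact}

\begin{Proposition}\label{p_irred}
If $L_\mu[m]\ne0$, the characteristic polynomial $\det(\eta-X(z))$ on
this space is irreducible in $\cc[z_1,z_2,z_3,\eta]$.
\end{Proposition}

\begin{proof}
We may assume that $\dim L_\mu[m]\ge2$. A twist by a power of the
determinant changes the $c_{ij}$ by scalars, so we may also assume
$\mu_3=0$. Then all $m_i>0$ and $\mu_1>\mu_2$, since otherwise
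\eqref{patterns} has at most one solution.

Take $N=2$. By Fact~\ref{f_mtv}, the eigenvalues of $X(z)$ for distinct
$z_i$ correspond to the functions of Fact~\ref{f_lo} with $d=\mu_1+1$, with
indices $m_i+1$ at $z_i$, and with index $\mu_1-\mu_2+1$ at $\infty$. The
function is the ratio of two solutions. The position of the fourth point
defines a $PGL_2$-equivariant, hence Zariski locally trivial, fibration of
the variety of Fact~\ref{f_lo} over $\pp^1$. Its fiber over $\infty$ is
therefore irreducible. This fiber maps onto a dense subset of the
hypersurface $\det(\eta-X(z))=0$. Finally, the polynomial has no multiple
factors, because the spectrum is simple for distinct real $z_i$.
\end{proof}

\begin{Proposition}\label{p_obstruction}
Let $D$ be a branch for three symmetric powers, and let $4\le k\le N$.
Then $\partial^{N-k}(\ker D)\not\subset\im D$.
\end{Proposition}

\begin{proof}
Let $\mu$ be the weight of $D$, and suppose that the inclusion holds. Each
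point of the hypersurface $\det(\eta-X(z))=0$ gives an operator of order
$N$ with an $N$-dimensional kernel. On polynomials of bounded, large
degree, the kernels and images of these operators form vector bundles.
So the inclusion is a closed condition. By Proposition~\ref{p_irred} it
holds at every point of the hypersurface.

Take $z=(0,0,1)$ and the eigenvalue given by the solution $\kappa$ of
\eqref{patterns} with the largest $\kappa_1$. Then $\kappa_1=\mu_1$ or
$\kappa_2=\mu_3$. Put $e=N-3$ and $j=k-3$, so that $1\le j\le e$. The
operator $A$ at this point and the operator $F=\partial^{N-k}$ act by
$$
Ay_t=C_\mu(t)y_{t-e}-C_\kappa(t)y_{t-e-1},\qquad Fy_t=y_{t-e+j}.
$$

Suppose first that $\kappa_1=\mu_1=:d$. Then $y_d\in\ker A$, so
$y_{d-e+j}=A\psi$ for some $\psi$. The terms $y_t$ of $\psi$ with $t\le d$
contribute only to the $y_s$ with $s<d-e$. The other terms contribute only
to those with $s\ge d-e$. So we may assume that $\psi$ involves only
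$t>d$. Neither $C_\mu$ nor $C_\kappa$ vanishes there. Hence the highest and
the lowest terms of $\psi$ produce two different nonzero terms of $A\psi$,
a contradiction.

Suppose now that $\kappa_2=\mu_3$, and put $d=\mu_3-2\ge-2$. For
$\phi=\sum\phi_ty_t$ we have
$$
A\phi=\sum_{t\ge-2}\big(C_\mu(t)\phi_t-C_\kappa(t+1)\phi_{t+1}\big)y_{t-e}.
$$
Both $C_\mu(t)$ and $C_\kappa(t+1)$ have $d$ as their smallest root. In
particular $y_{d-e}$ occurs in no element of $\im A$. Define
$\phi\in\ker A$ as follows: $\phi_t=0$ for $t>d$, $\phi_d=1$,
$\phi_t=\phi_{t+1}C_\kappa(t+1)/C_\mu(t)$ for $-2\le t<d$, and $\phi_t=1$ for
$1-N\le t<-2$. Since $1-N\le d-j<d$, we have $\phi_{d-j}\ne0$. This is the
coefficient of $y_{d-e}$ in $F\phi$, so $F\phi\notin\im A$.
\end{proof}

\section{Simple spectrum of the hamiltonians of low degree}\label{s_low}

Let $R$ be the sum of those $\ell_i$ that are greater than $1$.

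\begin{Theorem}\label{th_low}
For any $N$, any $(\la)$ and generic $z_1,\dots,z_n$, the Gaudin
hamiltonians of degree at most $\max(3,R+2)$ have simple joint spectrum
in $V_{(\la)}^{sing}$. Hence they generate the image of the whole Gaudin
algebra. In particular, for a product of symmetric powers this holds for
the quadratic and cubic hamiltonians.
\end{Theorem}

\begin{proof}
Let $D\ne D'$ be branches, and let $k$ be the least index with
$w=b_k-b'_k\ne0$. Suppose that $k\ge4$ and $k\ge R+3$.

By Lemma~\ref{l_squares}, $T_w$ contains a monomial
$\prod u_i^{2\alpha_i}$, where the $\alpha_i$ are integers,
$0\le\alpha_i\le\ell_i$ and $\sum\alpha_i=k$. Since $k\ge R+3$, at least
three indices have $\ell_i=\alpha_i=1$. Renumber so that
$I=\{1,2,3\}$ consists of such indices. The coefficient of $(u^I)^2$ in
$T_w$ is then a nonzero form $W(u_4,\dots,u_n)$ of degree $2k-6$.

Consider the operators $A_\ep,A'_\ep$ attached to $I$ and to the pair
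$(\sigma D,\sigma D')$. For $j\notin I$ the substitution gives
$u_j=-\ep/z_j+O(\ep^2)$. Every monomial of $B_l$ has degree at least $l-3$
in these $u_j$, with equality only if it is divisible by $u^I$. So for
$l\ge3$ the matrix coefficient of $\partial^{N-l}$ in the rescaled $\D$ is
divisible by $\ep^{l-3}$, and its terms of positive degree in $x$ are
divisible by $\ep^{l-2}$. The same is true of the eigenvalues. Therefore
$$
A_\ep-A'_\ep=\ep^{k-3}F_\ep,\qquad F_0=(-1)^k\beta_\sigma\,\partial^{N-k},
$$
where $\beta_\sigma\in\Kb$ is the limit of $\ep^{3-k}\iota(\sigma w)/u^I$.
Passing to the limit in the definition of $T_w$, we get
$$
\sum_{\sigma\in G}\beta_\sigma^2=W(-1/z_4,\dots,-1/z_n)\ne0 .
$$
Choose $\sigma$ with $\beta_\sigma\ne0$. By Proposition~\ref{p_deform},
$\partial^{N-k}(\ker A_0)\subset\im A_0$. But $A_0$ is a branch for three
symmetric powers, and this contradicts Proposition~\ref{p_obstruction}.
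\end{proof}

\section{Equal quadratic eigenvalues for three and four points}
\label{s_twins}

In this section and in Theorem~\ref{th_quad} all the factors are
symmetric powers. Call branches $D\ne D'$ \emph{twins} if $b_2=b'_2$. For
twins we put $w=b_3-b'_3$, which is nonzero by Theorem~\ref{th_low}. We
also put
$$
f_i=\Res_{x=z_i}b_2-\sum_{j\ne i}\gamma_{ij}v_j,\qquad v_j=(z_i-z_j)^{-1}.
$$
This is an eigenvalue of $\sum_{j\ne i}(c_{ij}-\gamma_{ij})v_j$.

We first make Proposition~\ref{p_deform} explicit when one point is
removed. By \eqref{recurrence}, a branch $A$ of weight $\mu$ for $r<N$
points acts by
$$
Ay_t=Q(t)y_{t-e}-P(t)y_{t-e-1}+\dots,\qquad e=N-r.
$$
Here $Q=C_\mu$, the polynomial $P(t)$ is an eigenvalue of
$\sum_iz_iC_{\{1,\dots,r\}\setminus i}(t)$, and dots stand for lower terms.

\begin{Lemma}\label{l_first}
Let $Fy_t=\rho(t)y_{t-e+1}$ for a polynomial $\rho$, and suppose that
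$F(\ker A)\subset\im A$. Let $d$ be a root of $Q$. If $Q(d+1)=0$, then
$\rho(d)=0$. In all cases
\begin{equation}\label{first}
\rho(d)P(d+1)Q(d-1)+\rho(d-1)P(d)Q(d+1)=0 .
\end{equation}
\end{Lemma}

\begin{proof}
By Fact~\ref{f_mtv}, for each root $t$ of $Q$ there is a solution with
leading term $y_t$. Take $\phi=y_d+\alpha y_{d-1}+\dots\in\ker A$ and write
$F\phi=A\psi$. If the leading index $t$ of $\psi$ exceeds $d+1$, then
$Q(t)=0$, and we can lower it by subtracting a solution. So we may assume
$\psi=\beta y_{d+1}+\dots$, possibly with $\beta=0$. Comparing coefficients,
we obtain
$$
\rho(d)=\beta Q(d+1),\qquad \alpha\rho(d-1)=-\beta P(d+1).
$$
This proves the lemma if $Q(d+1)=0$. Otherwise $\beta$ is determined by
the first equation. If $d>1-r$, then $A\phi=0$ gives $\alpha Q(d-1)=P(d)$,
and \eqref{first} follows. If $d=1-r$, then $y_{d-1}\in\ker A$, so $\alpha$
is arbitrary. Hence $\rho(d-1)=0$ and $\beta P(d+1)=0$, and both terms of
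\eqref{first} vanish.
\end{proof}

\begin{Proposition}\label{p_three}
Let $n=3$, and let $D,D'$ be twins of weights $\nu,\nu'$. Then
$m_1=m_2=m_3=:\mb$. Moreover, $\max(\nu_1,\nu'_1)\ge\mb+2$ and
$\min(\nu_3,\nu'_3)\le\mb-2$.
\end{Proposition}

\begin{proof}
Since $c_{123}$ is scalar on $L_\nu[m]$, we have $\nu\ne\nu'$, and $D-D'$ is
a nonzero constant multiple of $\partial^{N-3}$. By
Proposition~\ref{p_deform}, Lemma~\ref{l_first} applies to
$A=D_{\{1,2\}}$ with $\rho=1$. Here $P(t)=z_1(t-m_2)+z_2(t-m_1)$. For
$d=\mu_1$, the coefficients of $z_1$ and $z_2$ in \eqref{first} give
$2m_2=\mu_1+\mu_2=2m_1$. By symmetry all the $m_i$ are equal.

The scalar $c_{12}+c_{13}+c_{23}$ is the coefficient of $x^{-2}$ in $b_2$ at
infinity. So $\sum_a(\nu_a-\mb+2-a)^2$ is the same for $\nu$ and $\nu'$. If
$\nu_1\le\mb+1$, then $\nu-m$ is $(0,0,0)$, $(1,0,-1)$ or $(1,1,-2)$. If
$\nu_3\ge\mb-1$, it is $(0,0,0)$, $(1,0,-1)$ or $(2,-1,-1)$. On either list
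the sum takes the distinct values $2,8,14$, so $\nu$ and $\nu'$ cannot be
on the same list.
\end{proof}

\begin{Proposition}\label{p_four}
Let $n=4$, and let $D,D'$ be twins with $w$ independent of $u_4$. Then $w$
is a constant multiple of $u_1u_2u_3$, and $f_i$ is independent of $v_4$
for $i=1,2,3$.
\end{Proposition}

\begin{proof}
The element $w$ is a root of $\chi_w=\chi_w|_{\{1,2,3\}}$. Hence
$w=cu_1u_2u_3$ with a constant $c\ne0$, and $m_1=m_2=m_3=\mb$ by
Proposition~\ref{p_three}. Thus
$$
D-D'=\big(c'-c(x-z_4)\partial\big)\partial^{N-4},\qquad c'\in\cc .
$$
Use $x-z_4$ in place of $x$ in the definition of $y_t$. This replaces
each $z_i$ by $z_i-z_4$ in \eqref{recurrence}. Then $D-D'$ sends $y_t$ to
$\rho(t)y_{t-N+4}$, where $\rho\in\cc[t]$ has degree exactly $1$.

Let $A=(\sigma D)_{\{2,3,4\}}$ for any $\sigma\in G$, and let $\mu$ be its
weight. By Proposition~\ref{p_deform}, Lemma~\ref{l_first} applies to $A$
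and $\rho$, with
$$
P(t)=(z_2+z_3-2z_4)(t+1)(t-\mb-m_4)+\eta .
$$
Here $\eta$ is an eigenvalue of $(z_2-z_4)c_{34}+(z_3-z_4)c_{24}$ on
$M=L_\mu[\mb,\mb,m_4]$.

\emph{Step 1: $\dim M=1$.} Otherwise $\mu_1>\mu_2>\mu_3$, and
$\eta\notin K$ by Proposition~\ref{p_irred}. So the coefficient of $\eta$
in \eqref{first} vanishes:
$$
\rho(d)Q(d-1)+\rho(d-1)Q(d+1)=0
$$
for each of the three roots $d$ of $Q$. The function
$\rho(t-1)/(Q(t)Q(t-1))$ has at most simple poles, and this equation says
that its residues at $d$ and $d+1$ are opposite. Hence it equals
$h(t)-h(t-1)$ for a nonzero $h(t)=\sum_dh_d/(t-d)$. At infinity $h$
vanishes to order at most $3$, so $h(t)-h(t-1)$ vanishes to order at most
$4$. But our function vanishes to order $5$, a contradiction.

Thus $M$ has a single $gl_{\{3,4\}}$-type $\kappa$. It is also the
$gl_{\{2,4\}}$-type, because $m_2=m_3$. So $P=(z_2+z_3-2z_4)C_\kappa$.

\emph{Step 2: $\kappa_1=\max(\mb,m_4)$.} Otherwise
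$\kappa_1>\mb>\kappa_2$. Apply \eqref{patterns} to the pair $\{3,4\}$. Since
$\kappa+(1,-1)$ is not a solution, $\kappa_1=\mu_1$ or $\kappa_2=\mu_3$.
Since $\kappa-(1,-1)$ is not a solution, $\kappa_1=\mu_2$ or
$\kappa_2=\mu_2$. We also have $|\mu|-|\kappa|=\mb$. So
$\kappa=(\mu_1,\mu_2)$ would give $\mu_3=\mb>\mu_2$, and
$\kappa=(\mu_2,\mu_3)$ would give $\mu_1=\mb<\mu_2$. Two cases remain. In
both, $Q$ has adjacent roots, and Lemma~\ref{l_first} gives the root of
$\rho$.
\begin{enumerate}
\item $\kappa_2=\mu_2=\mu_3$. Then $\rho$ is proportional to $t-\mu_2+2$.
Take $d=\mu_1$.
\item $\kappa_1=\mu_1=\mu_2$. Then $\rho$ is proportional to $t-\mu_2+1$.
Take $d=\mu_3-2$.
\end{enumerate}
Put $a=\mu_1-\mu_3$ and $\delta=|\mb-\mu_2|$. Then $\delta=\mu_1-\kappa_1$ in
the first case, and $\delta=\kappa_2-\mu_3$ in the second. The inequalities
$\kappa_1>\mb>\kappa_2$ give $0<2\delta<a$. After cancelling $(a+1)(a+2)$,
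equation \eqref{first} reads in both cases
$$
\delta(a+1)(a+3)=(\delta+1)a(a+2).
$$
Equivalently, $\delta(2a+3)=a(a+2)$, which is impossible for $2\delta<a$.

We have shown that $c_{34}=\gamma_{34}$ on $M$, and that $c_{23}$ is scalar
there. So the $\{2,3,4\}$-limit of every $\sigma f_3$ is a constant multiple
of $v_2$. The nonnegative quadratic form $T_{f_3}$ therefore has no term
$v_4^2$, and so it does not involve $v_4$. By Lemma~\ref{l_squares}, $f_3$
is independent of $v_4$. The indices $1,2$ are symmetric to $3$.
\end{proof}

\section{Simple spectrum of the quadratic hamiltonians}\label{s_quad}

Order the factors so that $m_1\ge\dots\ge m_n\ge1$, and put $m_0=+\infty$,
$m_{n+1}=0$. An interval $\{p+1,\dots,q\}$ is an \emph{isolated block} if
$q-p\ge3$ and
$$
m_p-2\ \ge\ m_{p+1}=\dots=m_q\ \ge\ m_{q+1}+2 .
$$

\begin{Theorem}\label{th_quad}
Let $V_{(\la)}=\bigotimes_{i=1}^nS^{m_i}\cc^N$.
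\begin{enumerate}
\item For any $N$, if a branch of weight $\nu$ has a twin, then there is
an isolated block $\{p+1,\dots,q\}$ such that
\begin{equation}\label{split}
\nu_1+\dots+\nu_s=m_1+\dots+m_s\qquad\text{for }s=p\text{ and }s=q .
\end{equation}
In particular, if there is no isolated block, then $H_1,\dots,H_n$ have
simple joint spectrum in $V_{(\la)}^{sing}$ for generic $z_1,\dots,z_n$.
\item If $N\ge n$ and there is an isolated block, then this joint spectrum
is not simple for any $z_1,\dots,z_n$.
\end{enumerate}
\end{Theorem}

\begin{proof}
(1) Let $D,D'$ be twins of weights $\nu,\nu'$. Call a triple $I$
\emph{essential} if $(u^I)^2$ occurs in $T_w$. Equivalently, some $I$-limit
of $(D,D')$ is a pair of twins. By Lemma~\ref{l_squares}, essential triples
exist, and the vertices of the Newton polytope of $T_w$ are the
corresponding monomials $(u^I)^2$. By Proposition~\ref{p_three}, $m_i$ is
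constant on each essential triple. Fix one of the resulting values $\mb$,
and let $S$ be the union of the essential triples with this value. Every
essential triple meeting $S$ is contained in $S$.

\begin{Lemma}\label{l_indep}
If $i\in S$ and $j\notin S$, then $f_i$ is independent of $v_j$.
\end{Lemma}

\begin{proof}
Let $w_i=\Res_{x=z_i}w$. It is a difference of two eigenvalues of
$\sum c_{iab}v_av_b$, the sum being over pairs $\{a,b\}\not\ni i$. The
polynomial $T_{w_i}$ is the coefficient of $u_i^2$ in $T_w$, with $v_k$ in
place of $u_k$. So the vertices of its Newton polytope come from the
essential triples containing $i$. Hence $w_i$ is nonzero and independent
of $v_j$.

Suppose that $f_i$ depends on $v_j$. Then so does $g=f_iw_i$, and some
vertex of the Newton polytope of the sextic form $T_g$ involves $v_j$. This
vertex is the square of a cubic monomial. Thus there is a set $J$
containing $i$ and $j$, with $|J|\le4$, such that $T_g|_J$ involves $v_j$.
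Choose a $J$-limit of $(D,D')$ for which $g$ depends on $v_j$.

In this limit $w_i\ne0$, so $J$ contains an essential triple through $i$.
This triple lies in $S$. Hence $|J|=4$, the triple is $J\setminus\{j\}$, and
no other triple in $J$ is essential. So $T_w|_J$ does not involve $u_j$, and
by Lemma~\ref{l_squares} the limit of $w$ is independent of $u_j$. By
Proposition~\ref{p_four}, the limits of both $w_i$ and $f_i$ are
independent of $v_j$. This is a contradiction.
\end{proof}

By Fact~\ref{f_mtv}, on a small open set of real $z$ we can regard $D$ as
the eigenvalue of $\D$ on an analytic unit vector $\xi(z)\in L_\nu[m]$. For
$i\in S$ and $j\notin S$, the formula for the derivative of an eigenvalue
of a Hermitian matrix gives
$$
0=\frac{\partial f_i}{\partial v_j}
=\big\langle(c_{ij}-\gamma_{ij})\xi,\xi\big\rangle .
$$
Reorder the factors of equal degree so that $S=\{p+1,\dots,q\}$. By
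\eqref{cij}, for $i\in S$ we get $E_{ji}\xi=0$ when $j\le p$, and
$E_{ij}\xi=0$ when $j>q$. These elements generate the nilradical of the
parabolic subalgebra with Levi part
$\mathfrak l=gl_p\oplus gl_S\oplus gl_{n-q}$. So $\xi$ lies in the
$\mathfrak l$-submodule of $L_\nu$ generated by the highest vector. This
proves \eqref{split}. The same argument applies to $\nu'$.

It remains to see that $S$ is isolated. Since $\nu$ dominates $m$, the
equalities \eqref{split} give $\nu_{p+1}\le m_p$ and $\nu_q\ge m_{q+1}$. They
also show that all of $L_\nu[m]$ lies in the $\mathfrak l$-submodule above,
whose $gl_S$-type is $(\nu_{p+1},\dots,\nu_q)$. The same holds for $\nu'$.
Hence, for an essential triple $I\subset S$, the weights of all $I$-limits
have their parts between $m_{q+1}$ and $m_p$. Proposition~\ref{p_three} now
gives $m_p\ge\mb+2$ and $m_{q+1}\le\mb-2$.

(2) Let $S$ be an isolated block with value $\mb$. Define $\nu$ and $\nu'$
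by adding to $m$ the vectors $(2,0,\dots,0,-1,-1)$ and $(1,1,0,\dots,0,-2)$
supported on $S$. These are distinct partitions with at most $N$ parts.
Both satisfy \eqref{split}, and both agree with $m$ outside $S$. So
$L_\nu[m]$ and $L_{\nu'}[m]$ are the subspaces of weight $(\mb,\dots,\mb)$ in
two irreducible $gl_S$-modules, and they are nonzero. They are killed by
$E_{ij}$ for $i<j$ unless both indices lie in $S$. Hence
$c_{ij}=\gamma_{ij}$ on them for $\{i,j\}\not\subset S$.

The automorphism $E_{ij}\mapsto2\mb\delta_{ij}-E_{ji}$ of $U(gl_S)$
interchanges the two modules and preserves the weight $(\mb,\dots,\mb)$.
For $i\ne j$ it sends $E_{ji}E_{ij}$ to $E_{ij}E_{ji}$, and these operators
agree on vectors of this weight. We obtain an isomorphism
$L_\nu[m]\cong L_{\nu'}[m]$ that intertwines all the $c_{ij}$, and hence all
the $H_i$.
\end{proof}

\begin{Corollary}\label{cor_long}
Suppose that the $m_i$ are not all equal and $\sum m_i>N\max m_i$. Then
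$H_1,\dots,H_n$ have simple joint spectrum in
$(\bigotimes_iS^{m_i}\cc^N)^{sing}$ for generic $z_1,\dots,z_n$.
\end{Corollary}

\begin{proof}
Otherwise \eqref{split} holds for some $\nu$ with at most $N$ parts and
some $0<s<n$. Then $s<N$ and $\nu_s\le m_s\le m_1$. Hence
$\sum m_i=|\nu|\le sm_1+(N-s)m_1$, a contradiction.
\end{proof}

\begin{Corollary}\label{cor_ext}
For generic $z_1,\dots,z_n$, the quadratic and cubic hamiltonians have
simple joint spectrum in $(\bigotimes_i\Lambda^{m_i}\cc^N)^{sing}$. If $m$
has no isolated block, the quadratic ones suffice.
\end{Corollary}

\begin{proof}
As in Proposition~\ref{p_degree}, write $B_k$ in terms of the symmetric
group on $\sum m_i$ letters, with one variable $u_a$ for each letter. Put
$\tau=\sum_{a<b}(a\,b)\,u_au_b$, which differs from $-B_2$ by a scalar. The
automorphism $\pi\mapsto\sgn(\pi)\pi$ of the group algebra sends $\tau$ to
$-\tau$, and it sends $B_3$ to $B_3+2(B_1\tau+d\tau/dx)$. So it preserves the
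algebras generated by the hamiltonians of degree at most $2$ and at most
$3$. By Schur--Weyl duality, the twist by this automorphism identifies the
singular vectors of weight $\nu$ in the product of exterior powers with
those of the transposed weight in the product of symmetric powers of large
rank. Now apply Theorems~\ref{th_low} and~\ref{th_quad}.
\end{proof}

\begin{Remark}
Cubic hamiltonians can be necessary even on a single space $V_\nu^{sing}$.
Take $m=(2,2,2,2)$ and $\nu=(4,3,1,0)$. As in \cite{MTL}, the automorphism
$E_{ij}\mapsto4\delta_{ij}-E_{ji}$ gives an operator on $L_\nu[m]$ that
commutes with all the $c_{ij}$. If the $H_i$ had simple spectrum there for
generic $z$, this operator would commute with $B_3$, and hence with
$c_{123}$. But it interchanges the $gl_3$-types $(4,1,1)$ and $(3,3,0)$, on
which $c_{123}$ equals $12$ and $0$.
\end{Remark}

\begin{Remark}
For $3\le N<n$, Theorem~\ref{th_quad} does not decide every case. In
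particular, we do not know exactly when the quadratic hamiltonians suffice
in this range if $m_1=\dots=m_n\ge2$. Nor do we claim that the bound $R+2$
of Theorem~\ref{th_low} is sharp for $R>0$.
\end{Remark}

\end{document}
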